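\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}\,}
\def\HH{{\mathcal H}}
\def\Ex{{\mathcal E}}
\def\G{{\mathcal G}}
\def\F{{\mathscr F}}
\def\Ln{\lambda_n}
\def\pa{\partial^*}
\def\Per{{\rm Per}}
\def\esup{{\rm ess}\sup}

\title[The P\'olya-Szeg\H{o} deficit]
{On the P\'olya-Szeg\H{o} deficit\\ and Steiner symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean energy lost under a Steiner symmetrization controls, with the
optimal exponent, how far a function is from satisfying the conditions
for equality in the P\'olya-Szeg\H{o} inequality. Consequently, the
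perimeter of a bounded set converges exponentially under random Steiner
symmetrizations, and Steiner symmetrizations of a function can converge
to its symmetric decreasing rearrangement in the gradient norm if and
only if it is coarea regular.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Consider a function $u\ge0$ on $\RR^n$, $n\ge2$, that vanishes
at infinity, meaning that $E_t=\{u>t\}$ has finite measure for each
$t>0$. Write $u^\star$ for its symmetric decreasing rearrangement, and
$S_eu$ for its Steiner symmetrization along a unit vector $e$.
The {\em P\'olya-Szeg\H{o} inequality}~\cite{PS} can be written as a chain
\begin{equation}\label{PS}
\|\nabla u^\star\|_p\le\|\nabla S_eu\|_p\le\|\nabla u\|_p\,,
\qquad 1\le p<\infty\,.
\end{equation}
The second step is a matter of convexity on each line parallel to $e$.
A classical proof of the first iterates the second along a suitable
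sequence of directions, and passes to the limit by lower semicontinuity.
This paper determines how much of the {\em deficit}
$\|\nabla u\|_p^p-\|\nabla u^\star\|_p^p$ is accounted for by these
one-dimensional operations.

The deficit has three sources. Let $F(t)$ be the measure of $E_t$, let
$P^\star(t)$ be the perimeter of a ball of that measure, and set
$$
M(t)=\int_{\pa E_t}|\nabla u|^{-1}\,d\HH\,.
$$
Here $\pa$ denotes the reduced boundary, and $\HH=\HH^{n-1}$. By the
coarea formula, $M\le|F'|$ almost everywhere, and
\begin{equation}\label{eq:chain}
\|\nabla u\|_p^p\ge\int\frac{\Per(E_t)^p}{M^{p-1}}\,dt
\ge\int\frac{(P^\star)^p}{M^{p-1}}\,dt
\ge\int\frac{(P^\star)^p}{|F'|^{p-1}}\,dt=\|\nabla u^\star\|_p^p\,,
\end{equation}
where integrals in $t$ extend over $(0,\esup u)$.
For $p>1$, equality in the first two steps means that $|\nabla u|$ is
constant on the boundary of almost every level set, and that these sets
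are balls. These are the conditions found by Brothers and
Ziemer~\cite{BZ} for {\em extremals}, the functions with zero deficit.
Cianchi and Fusco~\cite{CiFu2} and Burchard and Ferone~\cite{BuFe} used
them to bound the distance of an extremal from a translate of $u^\star$.
Equality in the third step means that $M=|F'|$ almost everywhere. Such
functions are called {\em coarea regular}. Almgren and Lieb~\cite{AlLi}
showed that smooth functions are regular, and that irregular ones are
also dense in $W^{1,p}$.

We will show that Steiner symmetrization detects the first two parts of
the deficit, removes them completely in the limit, and never affects
the third. For a set $E$ of finite measure and perimeter, with outer
normal $\nu$, and a positive integrable weight $w$ on $\pa E$, define
the {\em excess}
$$
\Ex(E,w)=\inf_{\xi\in\RR^n,\,\gamma>0}\int_{\pa E}
\min\Bigl\{1,\Bigl|\nu-\frac{x-\xi}{|x-\xi|}\Bigr|^2
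+\log^2\frac w\gamma\Bigr\}\,w\,d\HH\,.
$$
It vanishes precisely when $E$ is a ball and $w$ is constant. Let
$\Lambda(E)\in[1,\infty]$ be the circumradius of $E$ divided by its volume
radius, and let $de$ be the uniform probability measure on the unit sphere.

\begin{Theorem}\label{main}
Let $1\le p<\infty$. There is a positive nonincreasing function $c_{n,p}$
on $[1,\infty)$ such that every nonnegative function $u$ that vanishes at
infinity and has $\nabla u\in L^p$ satisfies
$$
\int\bigl(\|\nabla u\|_p^p-\|\nabla S_eu\|_p^p\bigr)\,de\ \ge\
\int c_{n,p}\bigl(\Lambda(E_t)\bigr)\,
\Ex\bigl(E_t,|\nabla u|^{p-1}\bigr)\,dt\,.
$$
Here $c_{n,p}(\infty)=0$.
\end{Theorem}

The squares in the definition of $\Ex$ cannot be replaced by lower powers,
as one sees by composing a radial function with a volume-preserving
linear map near the identity. Two distant balls show that the constant
must depend on $\Lambda$. For sets, the corresponding result says that one
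random symmetrization removes a definite fraction of the isoperimetric
deficit.

\begin{Theorem}\label{sets}
Let $E$ have finite perimeter and finite positive measure.

\noindent{\rm(a)} If $\Lambda(E)\le\Lambda<\infty$, then
$$
\int\bigl(\Per(E)-\Per(S_eE)\bigr)\,de\ \ge\
c_n(\Lambda)\,\bigl(\Per(E)-\Per(E^\star)\bigr)\,,
$$
with $c_n(\Lambda)>0$.

\noindent{\rm(b)} Let $E_k=S_{e_k}\cdots S_{e_1}E$, where the directions are
independent and uniformly distributed. Then $\Per(E_k)\to\Per(E^\star)$
almost surely. If $E\subset B_R(0)$ has volume radius $r$, then
$$
\EE\Per(E_k)-\Per(E^\star)\le C_n\,\frac Rr\,\Per(E)\,\theta_n^k\,,
$$
where $C_n$ and $\theta_n<1$ depend only on the dimension.
\end{Theorem}

For $p>1$, the limiting energy is the middle term of \eqref{eq:chain}.

\begin{Theorem}\label{approx}
Let $u$ be as in Theorem~\ref{main}, with $1<p<\infty$, and write
$u_k=S_{e_k}\cdots S_{e_1}u$. Then
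\begin{equation}\label{eq:limit}
\inf\|\nabla u_k\|_p^p=\int\frac{(P^\star)^p}{M^{p-1}}\,dt\,,
\end{equation}
where the infimum is over all finite sequences of directions.
If $(e_1,\dots,e_n)$ is a uniformly distributed orthonormal basis, and
the later directions are chosen independently and uniformly, then
$\|\nabla u_k\|_p^p$ converges almost surely to this value.

If $u$ is coarea regular, then $\|\nabla u_k-\nabla u^\star\|_p\to0$ almost
surely. Otherwise, this convergence fails for every sequence of directions.
\end{Theorem}

\smallskip
Let us compare these results with earlier work. Stability estimates for
\eqref{PS} appear in~\cite{CEFT,BCFP}. For Steiner symmetrization in a
fixed direction, they are known for convex sets~\cite{BCF} and
log-concave functions~\cite{BCFP}. Fusco and Julin~\cite{FJ} proved that
the isoperimetric deficit controls $\Ex(E,1)$, strengthening the sharp
inequality of~\cite{FMP}. A bound for the isoperimetric deficits of level
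sets and the oscillation of $|\nabla u|$ on them underlies the recent
work~\cite{GMR} on the Faber-Krahn inequality. In Theorem~\ref{main} the
full deficit is replaced by a smaller quantity. For sets with bounded
$\Lambda$, the proof recovers the Fusco-Julin inequality without
regularity theory. Its qualitative ancestor is Brock's local symmetry
theorem~\cite{Br}, which also starts from a reflection law for the
gradients at the two ends of a chord.

Random Steiner symmetrizations are known to converge in measure and, for
compact sets, in Hausdorff distance~\cite{Ma,VS,Vo}. For rates,
see~\cite{Kl,BuFo,CD}. Such convergence, however fast, gives no upper bound
for the perimeter of a nonconvex set. Burchard and Chambers~\cite{BuCh}
proved that a compact set has finite perimeter after symmetrization along
$n$ linearly independent directions. By Theorem~\ref{sets}, the perimeters
of the random symmetrals of {\em every} compact set of positive measure
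therefore converge, almost surely at an exponential rate.

Burchard~\cite{B} proved that $S_e$ is continuous on the nonnegative
functions in $W^{1,p}(\RR^n)$ for $1\le p<\infty$, and concluded that
$u^\star$ cannot in general be approximated in $W^{1,p}$ by Steiner
symmetrizations. The last sentence of Theorem~\ref{approx} is essentially
hers, and we use her continuity theorem to prove it. To our knowledge,
the converse and the convergence of perimeters were open.

Our constants come from a compactness argument and are not explicit. We
obtain no rate in Theorem~\ref{approx}, and we do not know whether the
initial orthogonal steps can be omitted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the proof}

Symmetrization along $e$ saves perimeter on every line that crosses the
boundary more than twice. On a line that crosses it only at $x$ and $y$,
the saving is at least quadratic in $\nu(x)-\sigma_e\nu(y)$, where
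$\sigma_e$ is the reflection at $e^\perp$. If the mean saving is small,
then most chords satisfy
\begin{equation}\label{eq:wedge}
(\nu(x)-\nu(y))\wedge(x-y)\approx0\,.
\end{equation}
The key point is that \eqref{eq:wedge} is {\em linear} in $\nu$, with exact
solutions $\nu=\alpha x+b$. An elementary inequality of Korn type
(Lemma~\ref{lem:korn}) bounds the distance from these solutions. It
requires no smoothness, and it survives if each $x$ is denied a small
set of partners $y$. In Section~\ref{sec:near} we discard a part of the
boundary whose weight is controlled by the saving, and show by compactness
that each remaining point is joined by a good chord to nearly all the
others. The reflected normal $\sigma_e\nu(y)$ also appears in Pleijel's
formula for the isoperimetric deficit in the plane (see~\cite{Sa}) and in
H\'elein's calibration~\cite{He}.

To iterate the estimate with a dimensional constant, we show that distant
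parts of the boundary drift towards $E^\star$ at an exponential rate.

Theorem~\ref{approx} presents a further difficulty. Although $M(t)$ is
conserved at almost every step, the density $|\nabla u_k|^{-1}$ might
concentrate on small parts of the level surfaces, so that $u_k$ imitates
an irregular function. We exclude this by comparing the density with
$x\cdot\nu$, which is transported by the same linear rule and stays
uniformly integrable. The first $n$ symmetrizations serve to make
$x\cdot\nu$ positive. The theorems are proved in Section~\ref{sec:main}, and
Section~\ref{sec:Dirichlet} treats other convex functionals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminary results}

Lebesgue measure is denoted by $\Ln$, and the centered unit ball by $B$,
with $\omega_n=\Ln(B)$. Given $e$, let $x'=x-(x\cdot e)e$. For a Borel set
$E$ and $z\in e^\perp$, let $\ell=\ell_E(z)$ be the length of its
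intersection with the line $L=z+\RR e$, so that
$S_eE=\{z+se:|s|<\ell/2\}$. We write $dL=dz\,de$. Functions are
symmetrized level by level.

We recall the slicing properties of a set $E$ of finite measure and
perimeter~\cite{CCF}. For each $e$ and almost every $z$, the section
$E\cap L$ agrees almost everywhere with a union of $N<\infty$ intervals,
whose endpoints $x_1,\dots,x_{2N}$ form the set $L\cap\pa E$. The normals
$\nu_i=\nu(x_i)$ point out of these intervals, and $c_i=|\nu_i\cdot e|>0$.
For $g\ge0$, the area formula reads
\begin{equation}\label{eq:area}
\int_{e^\perp}\sum_ig(x_i)\,dz=\int_{\pa E}g\,|\nu\cdot e|\,d\HH\,.
\end{equation}
Call $e$ {\em generic} for $E$ if $\nu\cdot e\ne0$ almost everywhere on
$\pa E$. Almost every direction is generic, by Fubini's theorem. A generic
direction is also generic for $S_eE$, and on almost every line with
$N\ge1$ the outer normals of $S_eE$ at $z\pm\frac\ell2e$ are
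$$
\frac1Q\Bigl(\sum_i\frac{\nu_i'}{c_i}\pm2e\Bigr)\,,\qquad
Q=\Bigl(4+\Bigl|\sum_i\frac{\nu_i'}{c_i}\Bigr|^2\Bigr)^{1/2}
\le A:=\sum_i\frac1{c_i}\,.
$$
Thus, if $g_*$ is a function on $\pa S_eE$ that is even under $\sigma_e$,
\begin{equation}\label{eq:lines}
\int_{\pa E}g\,d\HH=\int\sum_i\frac{g(x_i)}{c_i}\,dz\,,\qquad
\int_{\pa S_eE}g_*\,d\HH=\int_{\{N\ge1\}}Q\,g_*\,dz\,.
\end{equation}

All our functions satisfy $(u-\varepsilon)_+\in W^{1,1}(\RR^n)$ for
$\varepsilon>0$, a property that is preserved by $S_e$. For almost every
$t$, we have $\nabla u\neq0$ and $\nu=-\nabla u/|\nabla u|$ almost everywhere
on $\pa E_t$. Set $m=|\nabla u|^{-1}$ and $\kappa=x\cdot\nu$ on $\pa E_t$,
and let $m_*,\kappa_*$ be the corresponding quantities for $S_eu$. For
almost every $(z,t)$ with $N\ge1$,
\begin{equation}\label{eq:transport}
Q\,m_*=\sum_i\frac{m(x_i)}{c_i}\,,\qquad
Q\,\kappa_*=\sum_i\frac{\kappa(x_i)}{c_i}\,.
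\end{equation}
Both sides of the first identity equal $-\partial_t\ell_{E_t}(z)$,
because an absolutely continuous function of one variable maps its
critical points to a null set (see~\cite{B,CiFu3}). Both sides of the
second equal $\ell+z\cdot\sum\nu_i'/c_i$. In particular, symmetrization in
almost any direction conserves $M$.

\begin{lemma}\label{lem:gain}
Consider a line as above with $N\ge1$, and positive numbers $m_i$ and $m_*$
with $m_*\ge\bar m:=A^{-1}\sum m_i/c_i$. Let $p\ge1$,
$w_i=m_i^{1-p}$, and $w_*=m_*^{1-p}$. Then
$$
\sum_i\frac{w_i}{c_i}-Qw_*\ge b_p\,\Delta_0\sum_ic_iw_i\,,
$$
where $b_p>0$ depends only on $p$, and
$$
\Delta_0=\begin{cases}
\min\{1,|\nu_1-\sigma_e\nu_2|^2+\log^2(w_1/w_2)\}&\text{if }N=1\,,\\
1&\text{if }N\ge2\,.\end{cases}
$$
\end{lemma}

\begin{proof}
If $N=1$, then $A^2-Q^2=|\nu_1-\sigma_e\nu_2|^2/(c_1c_2)$. Dividing by
$A+Q\le2A$ gives
\begin{equation}\label{eq:N1}
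A-Q\ge\tfrac14|\nu_1-\sigma_e\nu_2|^2\,.
\end{equation}
If $N\ge2$, let $S=\sum|\nu_i'|/c_i$. The triangle inequality in the plane
gives $A^2\ge S^2+4N^2$, whence $Q^2\le S^2+\frac14(A^2-S^2)$ and
\begin{equation}\label{eq:N2}
A-Q\ge\frac{3(A^2-S^2)}{8A}\ge\frac38(A-S)\ge\frac3{16}\sum_ic_i\,.
\end{equation}
This settles the case $p=1$.

For $p>1$, let $\bar w=\bar m^{1-p}\ge w_*$ and
$q_i=\min\{1,\log^2(w_i/\bar w)\}$. The function
$h(s)=s^{1-p}-1+(p-1)(s-1)$ dominates a positive multiple of
$\max\{1,s^{1-p}\}\min\{1,\log^2s^{1-p}\}$. Therefore
\begin{align*}
\sum_i\frac{w_i}{c_i}-Qw_*
&\ge\bar w\sum_i\frac{h(m_i/\bar m)}{c_i}+(A-Q)\bar w\\
&\ge b\sum_i\max\{w_i,\bar w\}\,q_i+(A-Q)\bar w\,,
\end{align*}
with $b=b(p)>0$. For each $i$, either $q_i=1$ or $\bar w\ge w_i/3$. With
\eqref{eq:N2}, this proves the claim for $N\ge2$. For $N=1$, suppose that
$w_1\ge w_2$. If $q_1=1$ we are done. Otherwise $\bar w\ge w_1/3$, and we use
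\eqref{eq:N1} together with $\min\{1,\log^2(w_1/w_2)\}\le2(q_1+q_2)$.
\end{proof}

\begin{lemma}\label{lem:korn}
Let $\pi$ be a compactly supported probability measure on $\RR^n$ with
covariance matrix $\Sigma\ge\tau I$. If $f\in L^2(\pi;\RR^n)$ satisfies
$\int f\,d\pi=0$ and $\int f\cdot x\,d\pi=0$, then
$$
\iint|(f(x)-f(y))\wedge(x-y)|^2\,d\pi\,d\pi\ge2(n-1)\tau\int|f|^2\,d\pi\,.
$$
\end{lemma}

\begin{proof}
We may assume that $\pi$ has mean zero. The wedge product equals
$[f(x)\wedge x+f(y)\wedge y]-[f(x)\wedge y+f(y)\wedge x]$.
The second bracket has mean zero in each variable, so it is orthogonal to
the first. Its squared norm is
$$
2\int\bigl(|f|^2\,{\rm tr}\,\Sigma-f\cdot\Sigma f\bigr)\,d\pi
+2\Bigl|\int f\otimes x\,d\pi\Bigr|^2-2\Bigl(\int f\cdot x\,d\pi\Bigr)^2,
$$
and the last term vanishes.
\end{proof}

The next lemma combines the moment of inertia with a classical inequality
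for chord integrals (see~\cite{Sa}). We make no claim of novelty for it.

\begin{lemma}\label{lem:moment}
Let $\Ln(E)=\omega_n$, let $E_k$ be as in Theorem~\ref{sets}, and set
$a_k=\Ln(E_k\setminus B)/\omega_n$. Then $a_k$ decreases to zero almost
surely. If $E\subset B_R(0)$, then $\EE a_k\le C_nR\,\vartheta^k$, where
$\vartheta=(1-\frac1n)^{1/2}$.
\end{lemma}

\begin{proof}
Let $E$ be bounded, and set $I(E)=\int_E|x|^2dx$. Then
$$
\int I(S_eE)\,de=\vartheta^2I(E)+\frac1{12}\int\ell^3\,dL\,.
$$
A set $J\subset\RR$ of length $\ell$ satisfies
$\ell^3\le3\int_J\int_J|s-s'|\,ds\,ds'$, with equality for intervals. In polar
coordinates this gives
$$
\int\ell^3\,dL\le\frac6{n\omega_n}\int_E\int_E|x-y|^{2-n}\,dx\,dy\,.
$$
By Riesz' rearrangement inequality~\cite{LL}, the right hand side is
largest for $B$, where equality holds. Hence the mean of $I(E_k)-I(B)$
contracts by the factor $\vartheta^2$ at each step. The bound follows, since
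$$
I(E_k)-I(B)=\int_{E_k\bigtriangleup B}\bigl||x|^2-1\bigr|\,dx\ge c_na_k^2\,.
$$
Steiner symmetrization does not increase symmetric differences. Thus $a_k$
is nonincreasing, and the unbounded case follows by approximation.
\end{proof}

Orthogonal directions need not be generic, and require a separate argument.

\begin{lemma}\label{lem:frame}
For almost every orthonormal basis, $u_n=S_{e_n}\cdots S_{e_1}u$ satisfies
$x\cdot\nabla u_n<0$ almost everywhere on $\{\nabla u_n\ne0\}$, and its
function $M$ is at least as large as that of $u$.
\end{lemma}

\begin{proof}
In the coordinates of the basis, $u_j$ is symmetric decreasing in each of
the first $j$ variables. This gives the first claim.

For the second, fix $j$, and let $e=e_j$, $v=u_{j-1}$, $v_*=u_j$. By Fubini's
theorem, almost every basis has the following property: at almost every
point where $\partial_jv=0$, also $\partial_iv=0$ for all $i>j$.

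Consider the maps $\Pi=(x',v)$ and $\Pi_*=(x',v_*)$, defined where $v$ and
$v_*$ are positive. They push $\Ln$ forward to the same measure on
$e^\perp\times(0,\infty)$. Let $Z_0$ be a Lebesgue null set that carries its
singular part. By the one-dimensional area formula, up to null sets,
$$
\Pi^{-1}(Z_0)=\{v>0,\,\partial_jv=0\}\,,\qquad
\Pi_*^{-1}(Z_0)=\{v_*>0,\,\partial_jv_*=0\}\,.
$$
If $\varphi$ is a test function on $e^\perp\times(0,\infty)$ and
$\Psi(z,t)=\int_0^t\varphi(z,s)\,ds$, then for $i\ne j$
$$
\int\varphi(\Pi)\,\partial_iv\,dx=-\int(\partial_i\Psi)(\Pi)\,dx
=\int\varphi(\Pi_*)\,\partial_iv_*\,dx\,.
$$
Moreover, the transverse gradient $\nabla'v_*$ has the form $b\circ\Pi_*$.
Indeed, it is even in $x_j$, and it is constant on the plateaus of
$v_*(x',\cdot)$, because the gradient of $v_*(x',s)-v_*(x',s')$ vanishes
almost everywhere on the zero set of this function. Therefore $b\circ\Pi$ is
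the conditional expectation of $\nabla'v$ given $\Pi$.

The critical set of $v_*$ in $\{v_*>0\}$ is $\Pi_*^{-1}(Z)$, where
$Z=Z_0\cap\{b=0\}$. On $\Pi^{-1}(Z)$ we have $\partial_iv=0$ for $i\ge j$. The
same holds for $i<j$, since $x_i\partial_iv$ is nonpositive and has
conditional expectation zero there. Hence, for each interval
$J\subset(0,\infty)$,
$$
\Ln(\{v_*\in J,\,\nabla v_*=0\})\le\Ln(\{v\in J,\,\nabla v=0\})\,.
$$
The claim follows from $\int_JM\,dt=\Ln(\{u\in J,\,\nabla u\ne0\})$, applied
to $v$ and $v_*$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of near-extremals}
\label{sec:near}

In this section, $U$ is a closed ball of radius one, $E$ has finite measure
and perimeter, and $w$ is a positive integrable weight on $\pa E$. A line
$L$ is {\em simple} if it meets $\pa E$ in exactly two points $x,y$, both in
$U$, if $E\cap L$ agrees almost everywhere with the segment between them,
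and if
$$
\nu(x)\cdot(x-y)>0\,,\qquad\nu(y)\cdot(y-x)>0\,.
$$
For $x\in\pa E$ and a direction $e$ such that $x+\RR e$ is simple, let
$y=y(x,e)$ be the other endpoint, and set
$$
\Delta(x,e)=\min\Bigl\{1,|\nu(x)-\sigma_e\nu(y)|^2
+\log^2\frac{w(x)}{w(y)}\Bigr\}\,.
$$
On all other lines set $\Delta=1$. Define
$$
D(x)=\int(\nu(x)\cdot e)^2\,\Delta(x,e)\,de\,.
$$

\begin{proposition}\label{prop}
If $\Ln(E\cap U)\ge v>0$, then
$$
\Ex(E,w)\le C(n,v)\int_{\pa E}wD\,d\HH\,.
$$
\end{proposition}

We also need to know whether the partners of a point are good. Let
$$
\tilde D(x)=D(x)+\int_{\{\Delta(x,e)<1\}}|\nu(x)\cdot e|\,D(y(x,e))\,de\,.
$$
By \eqref{eq:area}, the integral of the last term against $w\,d\HH$ equals
the integral of $w(x)D(y)+w(y)D(x)$ over the lines with $\Delta<1$. On these
lines the two weights differ by a factor less than $3$, and so
\begin{equation}\label{eq:Dtilde}
\int w\tilde D\,d\HH\le4\int wD\,d\HH\,.
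\end{equation}
For fixed $x$, the map $y\mapsto e=(y-x)/|y-x|$ is injective on the set of
partners of $x$, and the area formula gives
\begin{equation}\label{eq:radial}
d\HH(y)=\frac{|x-y|^{n-1}}{\nu(y)\cdot e}\,d\HH(e)\,.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $(E_j,w_j)$ be a sequence with $\Ln(E_j\cap U)\ge v$ and
$\inf\tilde D_j\to0$. After passing to a subsequence, there is a ball $K$,
with center $\xi_K$ and radius $\rho\in(0,1]$, such that the following
hold along every further subsequence.

\noindent{\rm(a)} If $\eta_j\to0$, then $|\nu(x)-(x-\xi_K)/\rho|\to0$
uniformly on $\{D_j\le\eta_j\}$, and
$\limsup\HH(\{D_j\le\eta_j\})\le\Per(K)$.

\noindent{\rm(b)} If $\tilde D_j(x_j)\to0$, then along a subsequence there
are sets $G_j$ of partners of $x_j$ such that $D_j\to0$ and
$w_j/w_j(x_j)\to1$ uniformly on $G_j$, and $\HH|_{G_j}$ converges weakly to
$\HH|_{\partial K}$.
\end{lemma}

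\begin{proof}
We may assume that the characteristic functions of $E_j\cap U$ converge
weak-$*$ to a function $\chi$. Let $K$ be the closed convex hull of its
support. Since $\int\chi\ge v$, this is a convex body in $U$.

{\em Step 1.} Suppose that $D_j(y_j)\to0$ and $(y_j,\nu(y_j))\to(y,\nu)$ along
a subsequence. We claim that $y\in\partial K$, with outer normal $\nu$. The
directions of the non-simple lines through $y_j$ have measure tending to
zero. In particular, $y_j\in U$ for large $j$. Up to volume $o(1)$, the set
$E_j\cap U$ is star-shaped about $y_j$ and lies in
$\{(x-y_j)\cdot\nu(y_j)\le0\}$. It follows that
$K\subset\{(x-y)\cdot\nu\le0\}$, and that $\chi(y+s(x-y))\ge\chi(x)$ almost
everywhere for each $s\in(0,1)$. The latter shows that $y\in K$.

{\em Step 2.} Let $\tilde D_j(x_j)\to0$. Pass to a subsequence with
$(x_j,\nu(x_j))\to(x_0,\nu_0)$, such that for almost every $e$ in the
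hemisphere $\Omega=\{e\cdot\nu_0<0\}$,
$$
\Delta_j(x_j,e)\to0\,,\qquad D_j(y_j(e))\to0\,.
$$
Here $y_j(e)=x_j+\ell_j(e)e$ is the partner of $x_j$, and $\ell_j(e)>0$ for
large $j$. Then $\nu(y_j(e))\to\sigma_e\nu_0$. By Step 1, each limit point of
$y_j(e)$ lies in $K$ and has the outer normal $\sigma_e\nu_0$. Since
$\sigma_e\nu_0\cdot e>0$, it is the last point $x_0+\ell(e)e$ of $K$ on the ray
from $x_0$. Thus $\ell_j\to\ell$ almost everywhere on $\Omega$.

{\em Step 3.} We show that $K$ is a ball. Let $\Omega_0\subset\Omega$ be the
set of directions whose rays meet the interior of $K$; it spans an open
convex cone. If $\Omega_0\ne\Omega$, some $e\in\Omega\cap\partial\Omega_0$ is a
limit of directions outside $\overline{\Omega}_0$ to which Step 2 applies.
For these $\ell=0$, and it follows that $\sigma_e\nu_0$ is an outer normal at
$x_0$. This contradicts $\sigma_e\nu_0\cdot e>0$. Hence $\Omega_0=\Omega$, and
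$\ell$ is positive and locally Lipschitz there. The function
$$
\psi(y)=\frac{(x_0-y)\cdot\nu_0}{|y-x_0|^2}
$$
has gradient $-s^{-2}\sigma_e\nu_0$ at $x_0+se$. By Step 2 this is normal to
$\partial K$ at $x_0+\ell(e)e$ for almost every $e$. So $\psi$ is constant on
this radial graph, which means that $\ell(e)=-2\rho\,e\cdot\nu_0$ for some
$\rho>0$.

{\em Step 4.} The first claim of (a) now follows from Step 1. In
particular, $Y_j=\{D_j\le\eta_j\}$ eventually lies in any larger concentric
ball $K'$. A simple line contains at most two points of $Y_j$. With
$\beta_n=\int|e\cdot\nu_0|\,de$, formula \eqref{eq:area} gives
$$
(\beta_n-o(1))\,\HH(Y_j)\le\int_{\rm simple}\#(L\cap Y_j)\,dL
\le\int\#(L\cap\partial K')\,dL=\beta_n\Per(K')\,,
$$
which completes (a). For (b), repeat Step 2 with the given points. Choose
$\Omega_j\subset\Omega$ with $\HH(\Omega\setminus\Omega_j)\to0$ on which
$\Delta_j$, $D_j(y_j)$, $y_j$, and the density in \eqref{eq:radial} differ
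from their pointwise limits by $o(1)$, uniformly. Then $G_j=y_j(\Omega_j)$
has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Suppose that $\Ex(E_j,w_j)>j\delta_j$ for a sequence with
$\Ln(E_j\cap U)\ge v$, where $\delta_j=\int w_jD_j\,d\HH$. Since
$\Ex(E_j,w_j)\le\int w_j$, we see from \eqref{eq:Dtilde} that
\begin{equation}\label{eq:small}
\int w_j\tilde D_j\,d\HH\le4\delta_j\le\frac4j\int w_j\,d\HH\,.
\end{equation}
Choose points $x_j^0$ with $\tilde D_j(x_j^0)\to0$, and normalize the weights
by $w_j(x_j^0)=1$. Along a subsequence, Lemma~\ref{lem:compact} provides a
ball $K$ and sets $G_j^0$. Set
$$
\tau=\frac{\rho^2}{4n}\,,\qquad
\varepsilon=\min\Bigl\{\frac14,\frac{\tau\Per(K)}{32}\Bigr\}\,.
$$

Given $\eta>0$, let $X=\{\tilde D_j\le\eta\}$. Call a pair of points
{\em good} if they lie on a simple line whose direction satisfies
$|\nu\cdot e|\ge\eta$ at both ends. We claim that for some $\eta\in(0,1/n)$
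and all large $j$,
\begin{itemize}
\item[(i)] $\HH(X)\le2\Per(K)$;
\item[(ii)] $|\nu(x)-(x-\xi_K)/\rho|\le\varepsilon$ and
$|\log w_j(x)|\le\frac12$ for all $x\in X$;
\item[(iii)] $\HH(\{y\in X:(x,y)\text{ is not good}\})\le\varepsilon$ for all
$x\in X$.
\end{itemize}
If not, one of these fails along a subsequence with $\eta=\eta_j\to0$. Part
(a) of the lemma excludes this for (i) and the first half of (ii). For the
rest, take any $x_j\in X$, with sets $G_j$ from part (b). By part (a), the
union of $X$, $G_j$, and $G_j^0$ has measure at most $\Per(K)+o(1)$, while each
of the last two has measure $\Per(K)+o(1)$. So $G_j$ meets $G_j^0$, which gives
$w_j(x_j)\to1$, and $\HH(X\setminus G_j)\to0$. If $y\in G_j$ and
$|y-x_j|\ge s>0$, then $|\nu\cdot e|\ge s/(2\rho)-o(1)$ at both ends. The
remaining part of $G_j$ has small measure when $s$ is small, by weak
convergence. This proves the claim.

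Fix such an $\eta$. Then $X\subset U$, because $D=1/n$ outside $U$. In what
follows, $C$ is independent of $j$. By \eqref{eq:small},
\begin{equation}\label{eq:bad}
\int_{\pa E_j\setminus X}w_j\,d\HH\le\frac{4\delta_j}\eta
\le\frac4{\eta j}\int w_j\,d\HH\,.
\end{equation}
With (i) and (ii), this shows that $\int w_j$ is bounded, and then that
$\HH(G_j^0\setminus X)\to0$. Let $\pi$ be the normalized restriction of $\HH$
to $X$. Each weak limit of these measures dominates one half of the uniform
distribution on $\partial K$. For large $j$, we therefore have
$\HH(X)\ge\frac12\Per(K)$, and the covariance of $\pi$ satisfies
$\Sigma\ge\tau I$.

By orthogonal projection in $L^2(\pi)$, write
$$
\nu=\alpha x+b+f\,,\qquad\log w_j=\log\gamma+g\,,
$$
where $f$ is as in Lemma~\ref{lem:korn} and $\int g\,d\pi=0$. By (ii),
$\alpha\ge\rho^{-1}-\varepsilon({\rm tr}\,\Sigma)^{-1/2}>0$. Let
$k=|f|^2+g^2$ and
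$$
h(x,y)=|(f(x)-f(y))\wedge(x-y)|^2+(g(x)-g(y))^2\,.
$$
Lemma~\ref{lem:korn} gives $\iint h\,d\pi\,d\pi\ge2\tau\int k\,d\pi$. Since
$h\le8(k(x)+k(y))$, the pairs that are not good contribute at most
$$
\frac{32\,\varepsilon}{\Per(K)}\int k\,d\pi\le\tau\int k\,d\pi\,,
$$
by (iii) and symmetry. The function $h$ does not change if $f$ is replaced
by $\nu$. On good pairs it follows that $h\le20\Delta$, and by
\eqref{eq:radial} its integral over the good partners of $x$ is at most
$C\eta^{-3}D_j(x)$. We conclude that $\int_Xk\,d\HH\le C\delta_j$.

For $\xi=-b/\alpha$ we have $|\nu-(x-\xi)/|x-\xi||\le2|f|$ on $X$. Together with
(ii) and \eqref{eq:bad}, this yields $\Ex(E_j,w_j)\le C\delta_j$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}
\label{sec:main}

Suppose that for almost every $e$, the boundary of $S_eE$ carries a weight
$w_*$ that is related to $w$ as in Lemma~\ref{lem:gain}. The mean saving is
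$$
\G=\int_{\pa E}w\,d\HH-\int\!\!\int_{\pa S_eE}w_*\,d\HH\,de\,.
$$
By \eqref{eq:area}, $\int wD\,d\HH=\int\Delta\sum c_iw_i\,dL$. Moreover,
$\Delta=\Delta_0$ on almost every line, except those with $N=1$ and an endpoint
outside $U$. Lemma~\ref{lem:gain}, \eqref{eq:lines}, and
Proposition~\ref{prop} thus give
\begin{equation}\label{eq:key}
\Ex(E,w)\le C\bigl(\G+\|w\|_\infty\,\HH(\pa E\setminus U)\bigr)\,.
\end{equation}
The last term is omitted if $E\subset U$. By scaling, \eqref{eq:key} holds for
every closed ball $U$, with a constant that depends only on $n$, $p$, and a
lower bound for $\Ln(E\cap U)/\Ln(U)$.

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:transport}, the weights $w=|\nabla u|^{p-1}$ and
$w_*=|\nabla S_eu|^{p-1}$ are related as in Lemma~\ref{lem:gain}, for almost
every $t$. Their mean saving $\G(t)$ is nonnegative, and by the coarea
formula $\int\G(t)\,dt$ is the left hand side of the claim. If $E_t$ is
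bounded, apply \eqref{eq:key} with its circumscribed ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
For each $\xi$, the divergence theorem gives
\begin{align*}
\frac12\int_{\pa E}\Bigl|\nu-\frac{x-\xi}{|x-\xi|}\Bigr|^2d\HH
&=\Per(E)-\int_E\frac{n-1}{|x-\xi|}\,dx\\
&\ge\Per(E)-\Per(E^\star)\,.
\end{align*}
Hence $\Per(E)-\Per(E^\star)\le2\Ex(E,1)$, and (a) follows from \eqref{eq:key}
with $w=w_*=1$.

For (b), assume that $E^\star=B$, and consider
$$
T_\lambda(E)=\int_{\pa E}\min\{1,\lambda(|x|-1)_+\}\,d\HH\,.
$$
The line $x+\RR e$ meets the boundary of $S_eE$ at $x_*=x'\pm\frac\ell2e$.
Since $\ell\le\ell_B+\ell_{E\setminus B}$, we have
$|x_*|\le\max\{|x'|,1\}+\frac12\ell_{E\setminus B}$, and so
$$
(|x_*|-1)_+\le\frac{|x'|}{|x|}\,(|x|-1)_++\frac12\ell_{E\setminus B}(x')\,.
$$
Now $\int|x'|\,de\le\vartheta|x|$, and polar coordinates about $x$ show that
$$
\omega_n\int\bigl(\tfrac12\ell_{E\setminus B}(x')\bigr)^n\,de
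\le\Ln(E\setminus B)\,.
$$
Using \eqref{eq:lines}, $Q\le A$, and Jensen's inequality, we obtain
$$
\int T_\lambda(S_eE)\,de\le T_{\vartheta\lambda}(E)
+\lambda\Per(E)\,a_0^{1/n}\,,
$$
in the notation of Lemma~\ref{lem:moment}. By iteration,
\begin{equation}\label{eq:tail}
\EE T_1(E_k)\le T_{\vartheta^k}(E)
+\Per(E)\sum_{i<k}\vartheta^{k-1-i}\,(\EE a_i)^{1/n}\,.
\end{equation}
This tends to zero, by dominated convergence and Lemma~\ref{lem:moment}. If
$E\subset B_R(0)$, it is at most $C_nR\,\Per(E)\,\vartheta^{k/n}$.

Let $w\le1$ be a weight on $\pa E_k$ with mean saving $\G_k$. If $a_k\le\frac12$
we apply \eqref{eq:key} with $U=\overline{B_2(0)}$, and otherwise we bound the
excess by the perimeter. In both cases,
\begin{equation}\label{eq:step}
\Ex(E_k,w)\le C\bigl(\G_k+T_1(E_k)+\Per(E)\,a_k\bigr)\,.
\end{equation}
For $w=1$, this says that $d_k=\EE\Per(E_k)-\Per(B)$ satisfies
$$
d_{k+1}\le(1-c_n)\,d_k+\EE T_1(E_k)+\Per(E)\,\EE a_k\,,
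$$
with $c_n\in(0,1)$. Hence $d_k\to0$, at the stated rate if $E$ is bounded.
Since the perimeters are nonincreasing, they converge almost surely.
\end{proof}

The main step towards Theorem~\ref{approx} concerns a single level.

\begin{lemma}\label{lem:level}
Assume that $x\cdot\nabla u<0$ almost everywhere on $\{\nabla u\ne0\}$, and
let all directions be independent and uniform. For almost every
$t\in(0,\esup u)$, almost surely,
$$
\int_{\pa\{u_k>t\}}\phi(|\nabla u_k|^{-1})\,d\HH\ \downarrow\
P^\star(t)\,\phi\Bigl(\frac{M(t)}{P^\star(t)}\Bigr)
$$
for every convex nonincreasing $\phi:(0,\infty)\to[0,\infty)$ such that the
integral is finite for $k=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, we may fix $t$ such that $0<M(t)<\infty$ and such that,
almost surely, \eqref{eq:lines} and \eqref{eq:transport} hold at every step.
Write $E_k=\{u_k>t\}$, with densities $m_k$ and $\kappa_k$ on its boundary,
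and scale so that $E_k^\star=B$. All integrals below are over $\pa E_k$. By
\eqref{eq:transport}, $\int m_k=M$ and $\kappa_k\ge0$, and the sequences
\begin{equation}\label{eq:monotone}
\int\phi(m_k)\,,\qquad\int(\phi(m_k)-s)_+\,,\qquad\int(m_k-s\kappa_k)_+
\end{equation}
are nonincreasing for every $s>0$. For the first two, we use
$Q\le A$, $m_*\ge\bar m$, and Jensen's inequality.

Almost surely, $E_k\to B$ in measure and in perimeter. By Reshetnyak's
continuity theorem~\cite[Theorem 2.39]{AFP}, $\int(1-\kappa_k)_+\to0$. The
divergence theorem, applied with a radial cutoff, gives
$\int\kappa_k=n\omega_n=\Per(B)$. Therefore $\int|\kappa_k-1|\to0$.

Lemma~\ref{lem:gain} applies with $p=2$ to the numbers $1+m_k$. So
\eqref{eq:step} holds for $w_k=(1+m_k)^{-1}$. The expected savings are
summable, and hence $\EE\Ex(E_k,w_k)\to0$. Almost surely, there is a
subsequence and there are constants $\gamma_k$ with
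$$
\int w_k\min\{1,\log^2(w_k/\gamma_k)\}\to0\,.
$$
Since $(1+s)^{-1}\le w_k\le1$ outside a set of measure at most $M/s$, the
constants have a limit point in $(0,1]$. Along a further subsequence, $m_k$
thus converges to a constant $\mu\ge0$, in the sense that
$\HH(\{|m_k-\mu|>\varepsilon\})\to0$ for all $\varepsilon>0$.

To identify $\mu$, write
$$
M=\int\min\{m_k,s\kappa_k\}+\int(m_k-s\kappa_k)_+\,.
$$
The first term tends to $\min\{\mu,s\}\Per(B)$. The second is bounded by its
value at $k=0$, which tends to zero as $s\to\infty$ because $\kappa_0>0$ almost
everywhere. Hence $\mu=M/\Per(B)$. By \eqref{eq:monotone}, the functions
$\phi(m_k)$ are uniformly integrable. Their integrals converge to
$\phi(\mu)\Per(B)$ along the subsequence, and by monotonicity along the whole
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $J$ be the right hand side of \eqref{eq:limit}. Almost every $k$-tuple of
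directions conserves $M$, and then $\|\nabla u_k\|_p^p\ge J$ by
\eqref{eq:chain}. If $u\in W^{1,p}$, the continuity theorem of~\cite{B} and
the continuity of rotations show that $u_k\in W^{1,p}$ depends continuously on
the directions. So the bound holds for all tuples. For general $u$, apply it
to $(u-\varepsilon)_+$ and let $\varepsilon\to0$.

For the random sequence, condition on the initial basis. By
Lemma~\ref{lem:frame}, we can apply Lemma~\ref{lem:level} to $u_n$, with
$\phi(m)=m^{1-p}$. We integrate over $t$, using Fubini's theorem and dominated
convergence. Since the first $n$ steps do not decrease $M$, we find
$\lim\|\nabla u_k\|_p^p\le J$ almost surely. This proves the first two claims.

By Lemma~\ref{lem:moment} and the layer-cake formula, almost surely
$(u_k-\varepsilon)_+\to(u^\star-\varepsilon)_+$ in $L^1$ for all $\varepsilon>0$.
Hence $\nabla u_k\to\nabla u^\star$ weakly in $L^p$. If $u$ is coarea regular,
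then $J=\|\nabla u^\star\|_p^p$, and the convergence is strong by uniform
convexity. Otherwise $J>\|\nabla u^\star\|_p^p$, which rules out strong
convergence for every sequence.
\end{proof}

Although Steiner symmetrization misses a part of the deficit, it does
recognize the extremals. In particular, the estimates of~\cite{BuFe} hold
under the following formally weaker hypothesis.

\begin{corollary}
Let $u$ be as in Theorem~\ref{approx}. If $\|\nabla S_eu\|_p=\|\nabla u\|_p$ for
almost every $e$, then $\|\nabla u^\star\|_p=\|\nabla u\|_p$.
\end{corollary}

\begin{proof}
For almost every $t$, Lemma~\ref{lem:gain} shows that $N\le1$ on almost every
line. So $E_t$ lies on one side of its tangent plane at almost every point of
$\pa E_t$. The convex hull of its support then carries no perimeter in its
interior, and must agree with $E_t$. Hence $E_t$ is bounded, and by
Theorem~\ref{main} it is a ball on whose boundary $|\nabla u|$ is constant.

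By \eqref{eq:chain}, it remains to show that $u$ is coarea regular. Since the
balls are nested, their center is a $1$-Lipschitz function $\xi(r)$ of their
radius. Let $Z$ be the null set of levels $t$ where $F$ jumps, or where
$\HH(\partial E_t\cap\{\nabla u=0\})>0$. Almost every $x$ with
$u(x)\in(0,\esup u)\setminus Z$ lies on the sphere $\partial E_{u(x)}$. By
Fubini's theorem, the critical points among these lie in the image of a null
set under the locally Lipschitz map $(r,e)\mapsto\xi(r)+re$. So they have
measure zero, which gives $M=|F'|$ almost everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dirichlet-type functionals}
\label{sec:Dirichlet}

The limit in Theorem~\ref{approx} has the same form for every convex
integrand. Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing,
with $\Phi(0)=0$, and set $\F(u)=\int\Phi(|\nabla u|)\,dx$.

\begin{corollary}\label{cor:Phi}
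Let $u\in W^{1,1}_{\rm loc}$ be nonnegative and vanish at infinity, with
$\F(u)<\infty$. For the random sequence of Theorem~\ref{approx}, almost surely
$$
\lim\F(u_k)=\int M\,\Phi\Bigl(\frac{P^\star}M\Bigr)\,dt\,.
$$
No finite sequence of Steiner symmetrizations gives a smaller value.
\end{corollary}

\begin{proof}
The function $\phi(m)=m\Phi(1/m)$ is convex and nonincreasing, and
$\F(u)=\int\!\int_{\pa E_t}\phi(m)\,d\HH\,dt$. The upper bound follows from
Lemmas~\ref{lem:frame} and~\ref{lem:level} as before. For tuples that conserve
$M$, the lower bound follows from Jensen's inequality and the isoperimetric
inequality. If $u\in W^{1,1}$ and $\Phi$ is Lipschitz, it extends to all tuples
by continuity in $W^{1,1}$. For the general case, use $(u-\varepsilon)_+$ and
convex Lipschitz functions increasing to $\Phi$.
\end{proof}

For $p=1$, convergence of the norms and convergence in norm are different
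questions.

\begin{corollary}
If $u\in BV(\RR^n)$ is nonnegative, then $\|Du_k\|\to\|Du^\star\|$ almost surely
for independent uniform directions. For nonnegative $u\in W^{1,1}(\RR^n)$,
the last two sentences of Theorem~\ref{approx} hold with $p=1$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{sets} and the coarea formula. For
the second, take $\Phi(s)=\sqrt{1+s^2}-1$, so that $\F$ is continuous on
$W^{1,1}$ and $\phi$ is strictly decreasing. If $u$ is irregular, the limit in
Corollary~\ref{cor:Phi} exceeds $\F(u^\star)$, and no sequence converges
strongly.

If $u$ is regular, it suffices to treat $v=(u-\varepsilon)_+$, because
$\|\nabla\min\{u_k,\varepsilon\}\|_1$ is uniformly small by \eqref{PS}. The
gradients of $v_k$ are uniformly integrable, since symmetrization does not
increase $\int(|\nabla v|-s)_+\,dx$. Almost surely, they converge weakly in
$L^1$ to $\nabla v^\star$ on the ball that supports $v^\star$. With
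$W=\nabla v^\star/\sqrt{1+|\nabla v^\star|^2}$, Corollary~\ref{cor:Phi} shows that
the nonnegative functions
$$
\Phi(|\nabla v_k|)-\Phi(|\nabla v^\star|)-W\cdot(\nabla v_k-\nabla v^\star)
$$
tend to zero in $L^1$. By strict convexity, $\nabla v_k\to\nabla v^\star$ locally
in measure. Since $\|\nabla v_k\|_1\to\|\nabla v^\star\|_1$, by
Corollary~\ref{cor:Phi} with a linear integrand, the convergence holds in $L^1$.
\end{proof}

\end{document}
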